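\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\epsilon}

\title{\small\bf A SHORT PROOF OF THE HEAVY TRAFFIC LIMIT\\ FOR THE PLATEAU
PROCESS IN A TANDEM QUEUE\\ WITH IDENTICAL SERVICE TIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two first-in-first-out queues in series, with each job requiring
the same amount of service at both. Gromoll, Terwilliger and Zwart showed that
in heavy traffic the plateau process, which records the downstream workload at
the latest transfer, converges to a function of two independent L\'evy
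processes. We give a short proof of their theorem under the same assumptions.
The sojourn times in the second queue are obtained by applying one departure
map twice. When written with a left limit, this map is Lipschitz in the uniform
norm and commutes with centering, scaling and changes of time. The transfer
times then supply the time change needed for $J_1$-convergence.
\end{abstract}

\section{Introduction}
The purpose of this paper is to give a short proof of a functional limit
theorem for a tandem queue with identical service times. Jobs arrive according
to a renewal process and visit two single-server queues in turn. Each job draws
one random service time, which it uses at both servers.

As long as the first server is busy, the time between two transfers equals the
work brought by the later one. The second workload therefore keeps falling and
jumping back to the same height, until a sufficiently large job raises that
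height. With heavy-tailed service times these oscillations survive scaling and
prevent the workload from converging. The plateau process $M$ removes them by
holding the workload fixed from one transfer to the next.

The model goes back to Boxma \cite{Boxma}, and its heavy traffic behavior for
finite variance was studied by Karpelevitch and Kreinin \cite{KK}. For infinite
variance, Gromoll, Terwilliger and Zwart first treated an embedded Markov chain
\cite{GTZ1}. They then introduced the plateau process and found its scaling
limit \cite[Theorem 2.1]{GTZ2}; see also the thesis \cite{Terwilliger}. This is
the main result of \cite{GTZ2}, and it is the theorem proved here. We do not
revisit the analysis of the limit by excursion theory in the last section of
that paper.

The only earlier proof we know is the one in \cite{GTZ2}. It writes $M$ in terms
of the cumulative interarrival and service times $U$ and $V$ through a map
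$F(x,y,c)$, in which $y$ appears both at time $s$ and at time $s-c$. The delay
arises because the start of job $k$ involves $V_{k-1}$, while its completion
involves $V_k$. A delay does not commute with changes of time, and $F$ is not
continuous in the product topology. Much of the work in \cite{GTZ2} consists of
controlling the delay, locating the jumps of the intermediate processes, and
reconciling their time changes. A fluid limit for the number of transfers, and
continuity theorems for inversion and composition, complete that argument.

Our proof rests on two observations. First, $V_{k-1}$ is the left limit
$V(k-)$, and left limits do commute with changes of time. A single server thus
acts on arrival times through the map
\[
  Q(x,y)(t)=y(t)+\sup_{0\le s\le t}\bigl(x(s)-y(s-)\bigr),
\]
which has the same form before scaling, after scaling, and in the limit. The
departure times from the two queues are $D=Q(U,V)$ and $C=Q(D,V)$. Since $Q$ is
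Lipschitz, time changes that make the scaled input converge uniformly do the
same for both departure processes. Second, the transfer times are strictly
increasing, so their linear interpolation is itself an admissible time change.
It converts job numbers to real time exactly, and no inversion or composition
theorem is needed.

Several ingredients are borrowed. The recursion behind $Q$ is Lindley's
\cite{Lindley}. Indexing departures by job, and iterating a supremum map along
queues in series, is the approach of Glynn and Whitt \cite{GW} for independent
service times and Brownian limits. Deducing $J_1$-continuity from a uniform
Lipschitz bound is standard for the supremum and reflection maps
\cite[Sections 13.4--13.5]{WhittBook}. Left limits play a similar role in the
work of Iksanov, Pilipenko and Samoilenko \cite{IPS} on maxima of perturbed
random walks, which uses point processes. Our contribution is to arrange these
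ideas so that the continuity analysis of $F$ is no longer required. No result
of \cite{GTZ2} is used.

Section \ref{s.model} describes the model and states the theorem. Section
\ref{s.departures} expresses the departure times through $Q$, Section
\ref{s.Q} records the properties of $Q$, and Section \ref{s.limit} takes the
limit.

\subsection{Notation}
Let $\D(\R^d)$ be the space of right-continuous functions $[0,\infty)\to\R^d$
with left limits, and let $\D=\D(\R)$. For $y\in\D$ put $y^-(t)=y(t-)$, with
$y^-(0)=y(0)$, and $\Delta y=y-y^-$. For locally bounded $f$ put
$f^\uparrow(t)=\sup_{0\le s\le t}f(s)$ and $\|f\|_T=\sup_{0\le s\le T}|f(s)|$.
Convergence in $\|\cdot\|_T$ for every $T$ is abbreviated u.o.c. We write $e$
for the identity function, $a\vee b$ for the maximum, and $\Rightarrow$ for
convergence in distribution. The index $r$ tends to infinity through a sequence
of positive reals.

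Let $\Lambda$ be the set of increasing homeomorphisms of $[0,\infty)$. The
space $\D(\R^d)$ is Polish in the $J_1$-topology, in which $z_r\to z$ if and
only if there are $\lambda_r\in\Lambda$ with
\begin{equation}\label{e.J1}
  \lambda_r\to e\quad\text{and}\quad z_r\circ\lambda_r\to z\qquad\text{u.o.c.};
\end{equation}
see \cite[Theorem A2.2]{Kallenberg}. We use two classical theorems of Skorohod.
\begin{itemize}
\item[(S1)] \emph{Invariance principle} (\cite{Skorohod};
\cite[Theorem 16.14]{Kallenberg}). Let $S^r$ be random walks in $\R^d$ started
at zero, and let $L$ be a L\'evy process in $\R^d$. If
$S^r_{\lfloor r\rfloor}\Rightarrow L(1)$, then
$S^r_{\lfloor r\,\cdot\rfloor}\Rightarrow L$ in $\D(\R^d)$.
\item[(S2)] \emph{Representation} \cite[Theorem 4.30]{Kallenberg}. If
$\xi_r\Rightarrow\xi$ in a Polish space, then there are copies of $\xi_r$ and
$\xi$ on one probability space for which $\xi_r\to\xi$ almost surely.
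\end{itemize}
In \cite{Kallenberg}, (S1) is stated for integer time scales. Passing from
$\lfloor r\rfloor$ to $r$ is a linear time change whose slope tends to one,
which does not affect the limit. The argument in \cite{GTZ2} starts from (S1)
with $d=1$. We use $d=2$ for brevity; Remark \ref{r.one} shows that $d=1$ would
suffice.

\section{The model and the limit theorem}\label{s.model}
This section recalls the setting of \cite{GTZ2} and the result to be proved.

\subsection{The tandem queue}
Let $\{u_i\}_{i\ge1}$ be nonnegative interarrival times and $\{v_i\}_{i\ge1}$
strictly positive service times. Each sequence is independent and identically
distributed, and the two are independent of each other. Put
$U_n=u_1+\dots+u_n$ and $V_n=v_1+\dots+v_n$, with $U_0=V_0=0$.

The system starts empty. Job $n$ enters the first queue at time $U_n$,
transfers to the second at time $D_n$, and leaves at time $C_n$. Each server
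begins a job as soon as that job is present and its predecessor has left. Thus
$D_0=C_0=0$, and for $n\ge1$,
\begin{equation}\label{e.recursion}
  D_n=(D_{n-1}\vee U_n)+v_n,\qquad C_n=(C_{n-1}\vee D_n)+v_n .
\end{equation}
The workload in the second queue just after job $n$ enters it is that job's
sojourn time there, $M_n=C_n-D_n$. The \emph{plateau process} is
\begin{equation}\label{e.plateau}
  M(t)=M_n\qquad\text{for } D_n\le t<D_{n+1},\quad n\ge0.
\end{equation}
Since $D_n-D_{n-1}\ge v_n$, the times $D_n$ increase strictly to infinity
almost surely. For $Z\in\{U,V,D,C\}$ we write $Z(t)=Z_{\lfloor t\rfloor}$.

\subsection{Scaling, assumptions, and statement}
Take a sequence of these models, marked by a superscript $r$, with finite
positive means $\mu^r=\mathbb E[u^r_1]$ and $\nu^r=\mathbb E[v^r_1]$ and
traffic intensity $\rho^r=\nu^r/\mu^r$. Given positive constants $a_r$, set
\[
  \check U^r(t)=\frac{U^r(rt)-r\mu^rt}{a_r},\quad
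  \check V^r(t)=\frac{V^r(rt)-r\nu^rt}{a_r},\quad
  \check M^r(t)=\frac{M^r(rt)}{a_r}.
\]

{\bf Asymptotic assumptions.} Suppose that $a_r\to\infty$ and $r/a_r\to\infty$,
that $\mu^r$ and $\nu^r$ both tend to $\mu\in(0,\infty)$, and
that\footnote{The arXiv version of \cite{GTZ2} prints $\rho^r=\mu^r/\nu^r$. Its
proof and its limit use $r(\mu^r-\nu^r)/a_r\to\gamma\mu$, which corresponds to
the usual ratio adopted here. With the printed ratio, $\gamma$ should be
replaced by $-\gamma$ in the limit.}
\[
  \check U^r(1)\Rightarrow\mathcal U^*,\qquad
  \check V^r(1)\Rightarrow\mathcal V^*,\qquad
  \frac{r}{a_r}(1-\rho^r)\to\gamma\in\R .
\]
The laws of $\mathcal U^*$ and $\mathcal V^*$ are then infinitely divisible. Let
$U^*$ and $V^*$ be independent L\'evy processes having these laws at time one.
They need not be stable.

\begin{defn}
For $x,y\in\D$, let
\[
  F(x,y)=\bigl(\Delta y+(x-y)^\uparrow\bigr)^\uparrow-(x-y)^\uparrow .
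\]
\end{defn}

This is the function $F(x,y,0)$ of \cite{GTZ2}. Its value at $t$ is measurable
in $(x,y)$, since each supremum may be restricted to the right endpoint, the
rationals, and the jump times of $y$.

\begin{thm}[Gromoll, Terwilliger and Zwart]\label{t.main}
Under these assumptions, $\check M^r\Rightarrow M^*$ in $\D$ with the
$J_1$-topology, where
\[
  M^*(t)=F(U^*+\gamma\mu e,V^*)(t/\mu),\qquad t\ge0 .
\]
\end{thm}

\section{Departure times as functions of $U$ and $V$}\label{s.departures}
In this section we solve \eqref{e.recursion} for a single model.

\begin{defn}
For locally bounded $x:[0,\infty)\to\R$ and $y\in\D$, let
\[
  Q(x,y)=y+(x-y^-)^\uparrow .
\]
\end{defn}

The function $Q(x,y)$ is again locally bounded, so $Q$ can be iterated in its
first argument.

\begin{lem}\label{l.departures}
$D=Q(U,V)$ and $C=Q(D,V)$.
\end{lem}
\begin{proof}
Subtracting $V_n$ from the first recursion in \eqref{e.recursion} gives
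\[
  D_n-V_n=(D_{n-1}-V_{n-1})\vee(U_n-V_{n-1}).
\]
Since $V_{k-1}=V^-(k)$ for $k\ge1$, and all the processes start at zero,
\[
  D_n-V_n=\max_{k=0,\dots,n}(U-V^-)(k).
\]
On $(k,k+1)$ the function $U-V^-$ equals $U_k-V_k$, which is at most its value
at $k$. So the maximum equals $(U-V^-)^\uparrow(t)$ for every $t\in[n,n+1)$.
This proves the first identity. For the second, replace $(U,D)$ by $(D,C)$.
\end{proof}

\section{Properties of $Q$}\label{s.Q}
We need two deterministic facts. The first allows us to pass to the limit, and
the second identifies the limit.

\begin{lem}\label{l.Q}
Let $x,x'$ be locally bounded and $y,y'\in\D$.
\begin{itemize}
\item[\rm(i)] If $c>0$, $\lambda\in\Lambda$ and $g$ is continuous, then
\[
  Q(c\,x\circ\lambda-g,\;c\,y\circ\lambda-g)=c\,Q(x,y)\circ\lambda-g .
\]
\item[\rm(ii)] For each $T$,
$\;\|Q(x,y)-Q(x',y')\|_T\le\|x-x'\|_T+2\|y-y'\|_T$.
\end{itemize}
\end{lem}
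\begin{proof}
We have $(c\,y\circ\lambda-g)^-=c\,y^-\circ\lambda-g$, so $g$ cancels inside
the supremum. Then (i) follows from
$(c\,f\circ\lambda)^\uparrow=c\,f^\uparrow\circ\lambda$. Part (ii) holds because
neither $y\mapsto y^-$ nor $f\mapsto f^\uparrow$ increases distances in
$\|\cdot\|_T$.
\end{proof}

\begin{lem}\label{l.F}
If $x,y\in\D$ have no common jump time and $\Delta y\ge0$, then
\[
  Q(Q(x,y),y)-Q(x,y)=F(x,y).
\]
\end{lem}
\begin{proof}
Put $h=(x-y^-)^\uparrow$. Then $Q(x,y)=y+h$ and
$Q(y+h,y)=y+(\Delta y+h)^\uparrow$, so it suffices to show that
$h=(x-y)^\uparrow$. Since $y^-\le y$, we have $h\ge(x-y)^\uparrow$. Conversely,
at each time $s$ one of $\Delta y(s)$ and $\Delta x(s)$ vanishes, so
$x(s)-y^-(s)$ equals $(x-y)(s)$ or $(x-y)^-(s)$. Both are at most
$(x-y)^\uparrow(s)$.
\end{proof}

\section{Convergence of the scaled plateau process}\label{s.limit}
In this section we prove Theorem \ref{t.main}. We center all four processes by
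the same linear function, setting
\[
  \hat Z^r(t)=\frac{Z^r(rt)-r\nu^rt}{a_r},\qquad Z\in\{U,V,D,C\},
\]
and we abbreviate $X=U^*+\gamma\mu e$ and $Y=V^*$.

\begin{lem}\label{l.input}
$(\hat U^r,\hat V^r)\Rightarrow(X,Y)$ in $\D(\R^2)$, and almost surely $X$ and
$Y$ have no common jump time.
\end{lem}
\begin{proof}
We have $\hat V^r=\check V^r$ and
$\hat U^r=\check U^r+\mu^r\frac{r}{a_r}(1-\rho^r)e$. By the assumptions and
independence, $(\hat U^r(1),\hat V^r(1))\Rightarrow(X(1),Y(1))$. Consider the
random walk $S^r_n=a_r^{-1}(U^r_n-n\nu^r,V^r_n-n\nu^r)$. For all $t$, each
coordinate of $S^r_{\lfloor rt\rfloor}-(\hat U^r(t),\hat V^r(t))$ lies in
$[0,\nu^r/a_r]$, and $\nu^r/a_r\to0$. So (S1) gives the convergence.

Given $X$, its jump times form a countable set. The independent L\'evy process
$Y$ is almost surely continuous at any fixed time, and hence at all of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
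The jumps of $(\hat U^r,\hat V^r)$ determine the interarrival and service times,
and hence the whole $r$th model. By (S2) we may therefore assume that the
convergence in Lemma \ref{l.input} is almost sure. Fix an outcome outside the
exceptional null sets. By \eqref{e.J1} there are $\lambda_r\in\Lambda$ with
\begin{equation}\label{e.input}
  \lambda_r\to e,\qquad \hat U^r\circ\lambda_r\to X,\qquad
  \hat V^r\circ\lambda_r\to Y\qquad\text{u.o.c.}
\end{equation}
In particular, $\Delta Y=\lim_r\Delta(\hat V^r\circ\lambda_r)\ge0$.

Lemmas \ref{l.departures} and \ref{l.Q}(i) give
\[
  \hat D^r\circ\lambda_r=Q(\hat U^r\circ\lambda_r,\hat V^r\circ\lambda_r),
  \qquad
  \hat C^r\circ\lambda_r=Q(\hat D^r\circ\lambda_r,\hat V^r\circ\lambda_r).
\]
By Lemma \ref{l.Q}(ii), the first converges u.o.c.\ to $Q(X,Y)$, and so the
second converges u.o.c.\ to $Q(Q(X,Y),Y)$. Subtracting and using Lemma
\ref{l.F},
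\begin{equation}\label{e.jobs}
  (\hat C^r-\hat D^r)\circ\lambda_r\to F(X,Y)\qquad\text{u.o.c.}
\end{equation}

It remains to pass from job numbers to real time. Define $\theta_r$ by
$\theta_r(n/r)=D^r_n/r$ for $n\ge0$, and by linear interpolation in between.
Then $\theta_r\in\Lambda$, because $D^r_n$ increases strictly from zero to
infinity. If $\lfloor rt\rfloor=n$, then $D^r_n\le r\theta_r(t)<D^r_{n+1}$, so
\eqref{e.plateau} gives
\begin{equation}\label{e.clock}
  \check M^r\circ\theta_r=\hat C^r-\hat D^r .
\end{equation}
The function $\theta_r-\nu^re$ agrees with $(a_r/r)\hat D^r$ at the points
$n/r$ and is linear between them. Hence, for each $T$ and all large $r$,
\[
  \|\theta_r-\nu^re\|_T\le\frac{a_r}{r}\|\hat D^r\|_{T+1}
  \le\frac{a_r}{r}\|\hat D^r\circ\lambda_r\|_{T+2}.
\]
The last norm is bounded in $r$ and $a_r/r\to0$, so $\theta_r\to\mu e$ u.o.c.

Now let $\sigma_r(t)=\theta_r(\lambda_r(t/\mu))$. Then $\sigma_r\in\Lambda$ and
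$\sigma_r\to e$ u.o.c., and by \eqref{e.jobs} and \eqref{e.clock},
\[
  \check M^r\circ\sigma_r\to F(X,Y)(\cdot/\mu)=M^*\qquad\text{u.o.c.}
\]
Being a u.o.c.\ limit of elements of $\D$, the path $M^*$ lies in $\D$. By
\eqref{e.J1}, $\check M^r\to M^*$ in the $J_1$-topology. This holds almost
surely, so $\check M^r\Rightarrow M^*$.
\end{proof}

\begin{rem}\label{r.one}
This remark is not needed for the proof above. It shows that \eqref{e.input}
also follows from the one-dimensional limits $\check U^r\Rightarrow U^*$ and
$\check V^r\Rightarrow V^*$, by a standard argument (compare
\cite[Theorem 4.1]{Whitt80}). By independence and (S2) in $\D\times\D$, we may
assume that $\hat U^r\to X$ and $\hat V^r\to Y$ in $\D$, with time changes
$\alpha_r$ and $\beta_r$ as in \eqref{e.J1}, and that $X$ and $Y$ have no common
jump time.

Fix $T,\eps>0$. The sets $A=\{t\le T:|\Delta X(t)|\ge\eps\}$ and
$B=\{t\le T:|\Delta Y(t)|\ge\eps\}$ are finite and disjoint. Let $\lambda_r$
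equal $0$ at $0$, $\alpha_r$ on $A$ and $\beta_r$ on $B$. Interpolate linearly,
with slope one after the last of these points. For large $r$ we have
$\lambda_r\in\Lambda$, and $\kappa_r=\alpha_r^{-1}\circ\lambda_r$ fixes each
point of $A$. Both $\lambda_r$ and $\kappa_r$ tend to $e$ u.o.c.

Suppose that $|X(\kappa_r(t_r))-X(t_r)|>\eps$ along a subsequence with
$t_r\to t\le T$. Then $t\in A$, and eventually exactly one of $t_r$ and
$\kappa_r(t_r)$ is less than $t$. This is impossible, since $\kappa_r$ is
strictly increasing and fixes $t$. So for large $r$,
\[
  \|\hat U^r\circ\lambda_r-X\|_T
  \le\|(\hat U^r\circ\alpha_r-X)\circ\kappa_r\|_T+\|X\circ\kappa_r-X\|_T
  \le2\eps .
\]
The same bound holds for $\hat V^r$ and $Y$. A diagonal choice with
$T=1/\eps\to\infty$ gives \eqref{e.input}.
\end{rem}

\end{document}
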